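\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Exciton formation in quantum wells beyond the golden rule:
a closed formula and a limit that disorder cannot exceed}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the bimolecular coefficient of exciton formation in a
quantum well from the full kinetic equation of an electron-hole
pair, keeping all bound states, the Coulomb continuum and
re-ionization. For a dilute plasma at the lattice temperature, the
coefficient cannot exceed an explicit integral over the rate at
which pairs lose energy by spontaneous phonon emission. This holds
for any elastic scattering and any phonon energies. We also give a
lower bound, and prove that the upper bound becomes exact for
quasi-elastic phonons. In that limit the usual golden-rule
coefficient diverges, while the true one is finite and independent
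of the capture matrix elements. The result has no fitted factor. It
constrains the density dependence of the formation time and the
approach to thermodynamical equilibrium.
\end{abstract}

\maketitle

Excitons control the light emitted by semiconductor quantum wells
(QWs) at low temperature, yet a non-resonant pulse creates mostly
free electrons and holes. The rate at which these bind is therefore
a basic quantity of QW optics, and it has been sought in many
time-resolved experiments
\cite{Damen1990,Kumar1996,Szczytko2003,Kaindl2009}.

Szczytko et al \cite{Szczytko2003} followed the density $n$ of free
carriers through the band-edge luminescence of an InGaAs QW. They
described its decay by a net binding rate
$\gamma C_{\text{GR}}(n^2-N_{\text{eq}}^2)$, where $N_{\text{eq}}$ is
the Saha density, $C_{\text{GR}}$ is the golden-rule coefficient of
Piermarocchi et al \cite{Piermarocchi1997}, and $\gamma=5$ was
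fitted. They found a formation time of about 1~ns at
$3\times10^8$~cm$^{-2}$, with excitons and plasma out of equilibrium.
Near $10^{10}$~cm$^{-2}$, terahertz data simply follow the Saha
equation \cite{Kaindl2009}, so it is the dilute regime that tests the
coefficient.

On the side of theory, $C_{\text{GR}}$ is a numerical integral over
transitions from plane waves to the $1s$ band
\cite{Piermarocchi1997,Berney2009}. It leaves out the excited states
and static disorder. It also counts every capture as final, although
an exciton whose kinetic energy exceeds its binding energy can be
broken again by an elastic collision. More complete kinetic equations
have been integrated numerically for particular structures
\cite{Hoyer2003,Betancur2026}. The closest analytical work is the
cascade theory of Lax \cite{Lax1960} and the energy diffusion
approximation of Pitaevskii \cite{Pitaevskii1962}, applied to bulk
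excitons by Abakumov, Perel' and Yassievich \cite{Abakumov1980} and
to donors in QWs by Aleshkin \cite{Aleshkin2015}. That approach
treats the bound motion classically and the energy steps as small.
In a QW, however, the $1s$ level lies only a few $k_BT$ below the
continuum, and a typical acoustic phonon carries about 1~meV.

In the present work we keep the quantum levels and the finite phonon
energies. We show that the formation coefficient $C$ has a ceiling
that no elastic scattering can raise, Eq.~\ref{ceiling}, and an
explicit floor, Eq.~\ref{floor}. We then prove that the ceiling is
the exact coefficient for quasi-elastic phonons, Eq.~\ref{limit}.
The picture of a descent in energy is that of
Refs.~\cite{Pitaevskii1962,Abakumov1980}. To our knowledge the two
bounds, and the formula for the complete quantum spectrum, are new.

We consider a non-degenerate plasma with parabolic bands, electron
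and hole masses $m_e$ and $m_h$, total mass $M$ and reduced mass
$\mu_X$. A pair has an internal state $\nu$ of energy $E_\nu$, a wave
vector $\bm k$, and a total energy $E=E_\nu+\hbar^2k^2/2M$ measured
from the gap. The $1s$ band starts at $E_1=-E_b$, the first excited
band at $E_2$, and the continuum at $0$. The electron-hole
attraction is otherwise arbitrary, but isotropic in the plane. Pairs
jump between states $i=(\nu,\bm k)$ at rates $W_{ij}$, through
phonons and through elastic scattering of any strength for which such
rates exist. As in Ref.~\cite{Piermarocchi1997}, the continuum is
kept Maxwellian. Until stated otherwise, carriers and lattice share
the temperature $T=1/k_B\beta$, and collisions of bound pairs with
free carriers are neglected. Every band has the same constant density
of states, so its equilibrium population is $n^2p\,dE$ with
\begin{equation}\label{weight}
 p=\lambda^2\beta e^{-\beta E},\qquad
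 \lambda^2=\frac{2\pi\hbar^2}{\mu_Xk_BT}.
\end{equation}
Integration over the $1s$ band gives the Saha constant
$K=e^{-\beta E_b}/\lambda^2$. The rates obey detailed balance,
$p_iW_{ij}=p_jW_{ji}$.

We count an exciton as formed when it reaches $E\le E_0$, where $E_0$
is any level above the radiative states and below $E_2$. Let $h_i$ be
the probability that a pair in state $i$ does so before it ionizes.
This is the sticking probability of Lax. Pairs that will become cold
excitons leave the plasma at the rate $Cn^2$, with
\begin{equation}\label{def}
 C=\sum_{i\in\text{continuum}}\ \sum_j p_iW_{ij}h_j .
\end{equation}
This holds for any time dependence of $n$. If the states below $E_0$
are held at a fraction $u$ of their equilibrium population, the
stationary populations are $n^2p_i[1-(1-u)h_i]$ and the net flux is
$Cn^2(1-u)$. With $u=N_{\text{eq}}^2/n^2$ this is the law of
Ref.~\cite{Szczytko2003}, with $C$ in the place of
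$\gamma C_{\text{GR}}$.

Our starting point is the Dirichlet principle \cite{Hollander}, which
is also known in the theory of gas-phase recombination
\cite{Flannery1988}:
\begin{equation}\label{dirichlet}
 C=\min_v\mathcal D[v],\quad
 \mathcal D[v]=\frac12\sum_{ij}p_iW_{ij}(v_i-v_j)^2 ,
\end{equation}
where $v=1$ for $E\le E_0$ and $v=0$ in the continuum. Indeed, $h$
has these boundary values and satisfies $\sum_jW_{ij}(h_j-h_i)=0$
elsewhere. Detailed balance then gives
$\mathcal D[v]=\mathcal D[h]+\mathcal D[v-h]$, and
$\mathcal D[h]=\sum_ip_i(1-h_i)\sum_jW_{ij}(h_j-h_i)=C$. An infinite
Rydberg series is handled by merging the levels beyond a cutoff with
the continuum. The minimum decreases as the cutoff is raised, and $C$
denotes its limit.

Two facts follow at once. Adding a scattering mechanism can only
increase $C$. Also, the choice $v=1$ on the $1s$ band and $v=0$
elsewhere gives the golden-rule flux into that band, which is thus
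only an upper bound. This flux grows without limit with the strength
of the disorder. We now show that $C$ does not.

Let $a_{\nu\nu'}(E,\Delta)\,d\Delta$ be the rate at which a pair
$(\nu,E)$ spontaneously emits a phonon of energy $\Delta$ and lands
in band $\nu'$, averaged over the direction of $\bm k$. Let
$a=\sum_{\nu\nu'}a_{\nu\nu'}$, the continuum being included. For
$E<0$ we define
\begin{equation}\label{Q}
 Q(E)=\int d\Delta\,\Delta\int_E^{E+\Delta}\!dE'\,
 \frac{\beta e^{-\beta(E'-E)}}{1-e^{-\beta\Delta}}\,a(E',\Delta).
\end{equation}
The inner integral is a normalized average of $a$ over the
transitions that cross the level $E$. Thus $Q$ is the energy-loss
rate to a lattice at zero temperature, summed over the bands. Our
first result is that, for any elastic scattering and any phonon
spectrum,
\begin{equation}\label{ceiling}
 C\le\lambda^2\left[\int_{E_0}^0\frac{e^{\beta E}\,dE}{Q(E)}\right]^{-1}.
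\end{equation}

To prove it we take $v$ to depend on the total energy alone, with
$v=1$ below $E_0$ and $v=0$ above $-\eta<0$. Every elastic transition
then drops out of $\mathcal D$. By detailed balance, the phonon part
is a sum over emissions only, whose thermal rates are
$a/(1-e^{-\beta\Delta})$:
\[
 \mathcal D=\lambda^2\!\int\! dE'd\Delta\,
 \frac{\beta e^{-\beta E'}a(E',\Delta)}{1-e^{-\beta\Delta}}
 \,[v(E')-v(E'-\Delta)]^2 .
\]
By the Cauchy-Schwarz inequality the last factor is at most
$\Delta\int_{E'-\Delta}^{E'}v'(E)^2dE$. Exchanging the integrals over
$E$ and $E'$ gives
\begin{equation}\label{oneD}
 \mathcal D\le\lambda^2\int dE\,e^{-\beta E}Q(E)\,v'(E)^2 .
\end{equation}
We choose $v'\propto-e^{\beta E}/Q$ on $(E_0,-\eta)$, with total drop
one, and let $\eta\to0$. This gives Eq.~\ref{ceiling}. The argument
is a continuous analogue of the Nash-Williams inequality for
networks \cite{Nash1959}. No expansion in $\beta\Delta$ was made:
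the Bose factor is exactly the normalization of the average in
Eq.~\ref{Q}.

If we keep only the part of the integral below $E_2$, and call $Q_m$
the largest value of $Q$ there, we obtain the simpler bound
\begin{equation}\label{simple}
 C\le\frac{2\pi\hbar^2}{\mu_X(k_BT)^2}\,
 \frac{Q_m}{e^{\beta E_2}-e^{\beta E_0}} .
\end{equation}
Optical phonons may be included in $a$, but they are better treated
apart. Since our $v$ lies between 0 and 1, they add at most the
equilibrium rate, per $n^2$, of LO emissions that end at $E<0$. That
rate carries the factor $e^{-\beta(\hbar\omega_{\text{LO}}-E_b)}$,
which is $10^{-6}$ at 25~K in GaAs. We omit it from now on.

Our second result is a bound in the other direction. We take the
phonon coupling to be isotropic in the plane, and fix a level
$\ell>0$. Let $a_0(\Delta)$ vanish above some $\Delta_m$ and satisfy
$a_0(\Delta)\le a_{11}(E,\Delta)$ for $E_0<E<\ell+\Delta$, and put
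$\Gamma_0=\int a_0\,d\Delta$. Let $w$ be a lower bound on the
ionization rate, by all mechanisms, of $1s$ excitons with
$\ell<E<\ell+\Delta_m$. Then
\begin{equation}\label{floor}
 C\ge\lambda^2e^{-\beta\ell}\,\frac{w}{w+\Gamma_0}
 \int d\Delta\,a_0(\Delta)\,(1-e^{-\beta\Delta}).
\end{equation}

For the proof we keep in $\mathcal D$ only the $1s$--$1s$ emissions,
with rate $a_0$, and the ionizations, with rate $w$. What remains is
convex and rotation invariant, so we may take $v$ independent of the
direction of $\bm k$. We split the transitions into parallel ladders,
in the manner of Berman and Konsowa \cite{Berman1990}. For given
$\Delta$ and $x\in(\ell,\ell+\Delta)$, the ladder has the rungs
$x-j\Delta$, $j=0,\dots,m$, where rung $m$ is the first one below
$E_0$. Ladders of step $\Delta$ receive the share
$a_0(\Delta)d\Delta/\Gamma_0$ of the ionization rate. With
$v_j=v(x-j\Delta)$ we have
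\begin{align*}
 \mathcal D&\ge\lambda^2\int d\Delta\,a_0(\Delta)
 \int_\ell^{\ell+\Delta}dx\,\beta e^{-\beta x}\,S,\\
 S&=\frac{w}{\Gamma_0}v_0^2+\sum_{j=0}^{m-1}
 \frac{e^{j\beta\Delta}}{1-e^{-\beta\Delta}}(v_{j+1}-v_j)^2 .
\end{align*}
Now $v_0+\sum_j(v_{j+1}-v_j)=v_m=1$, and
$(1-e^{-\beta\Delta})\sum_je^{-j\beta\Delta}\le1$. The Cauchy-Schwarz
inequality therefore gives $S\ge(1+\Gamma_0/w)^{-1}$. Integration
over $x$ yields Eq.~\ref{floor}.

The two bounds can be close. Consider a single deep band
($E_0\to-\infty$) with an energy-independent $a=a_0(\Delta)$. Let the
disorder be strong, so that $w\gg\Gamma_0$ for arbitrarily small
$\ell$. Eqs.~\ref{ceiling} and \ref{floor} then give
\begin{equation}\label{bracket}
 1-\frac{\bar\Delta}{2k_BT}\le
 \frac{C\,\mu_X(k_BT)^2}{2\pi\hbar^2Q}\le1 ,
\end{equation}
where $\bar\Delta=\int\Delta^2a_0\,d\Delta/Q$. For $\bar\Delta=1$~meV
and $T=25$~K this fixes $C$ to within 25\%.

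We now turn to the complete spectrum, with or without disorder. We
take a symmetric well and deformation-potential coupling to bulk
phonons of energy $\Delta=\hbar sq$, with $q$ below a Debye cutoff
$q_D$. Here $s$ is the sound velocity, and $\rho$ will denote the
mass density. A phonon is emitted at the rate
$(\pi q/\rho s)|G_{\nu\nu'}|^2\delta(E-E'-\Delta)\,d^3q/(2\pi)^3$,
where
\begin{align*}
 G_{\nu\nu'}={}&D_eF_e(q_z)\,
 \langle\nu'|e^{-im_h\bm q_\parallel\cdot\bm r/M}|\nu\rangle\\
 &+D_hF_h(q_z)\,
 \langle\nu'|e^{im_e\bm q_\parallel\cdot\bm r/M}|\nu\rangle .
\end{align*}
The $D_c$ are the deformation potentials, and $F_c$ is the Fourier
transform of the squared envelope $\chi_c^2(z)$ of carrier $c=e,h$.
Integration over $q_z$ and over the length of the final wave vector
$\bm k'$ gives
$\Delta\,a_{\nu\nu'}d\Delta=B_{\nu\nu'}(E,E-\Delta,q)\,dq$, with
\begin{equation}\label{B}
 B_{\nu\nu'}(E,E',q)=\frac{Mq^3}{2\pi\rho\hbar}
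 \left\langle\frac{|G_{\nu\nu'}|^2}{q_z}\right\rangle .
\end{equation}
Here $\bm q_\parallel=\bm k-\bm k'$ and
$q_z=(q^2-q_\parallel^2)^{1/2}$. The average is over the angle
between $\bm k$ and $\bm k'$, and angles with $q_\parallel>q$
contribute zero. The function $B$ does not contain $s$, and at $E'=E$
it is symmetric in $\nu$ and $\nu'$. We assume that $G$ couples the
$1s$ band to itself at every energy, and to each other band and the
continuum at almost every energy where both exist. This excludes only
accidental selection rules, such as the one for identical electrons
and holes.

Our third result is that, whatever the elastic scattering,
\begin{equation}\label{limit}
 \lim_{s\to0}C=C_*\equiv\frac{2\pi\hbar^2}{\mu_Xk_BT}
 \left[\int_{E_0}^0\frac{e^{\beta E}\,dE}{Q_0(E)}\right]^{-1},
\end{equation}
where $Q_0(E)=\sum_{\nu\nu'}\int B_{\nu\nu'}(E,E,q)\,dq$, that is
\begin{equation}\label{Q0}
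 Q_0(E)=\frac{M}{2\rho\hbar}\sum_{E_\nu,E_{\nu'}<E}
 \left\langle\int\frac{dq_z}{2\pi}\,q^2|G_{\nu\nu'}|^2\right\rangle .
\end{equation}
The sum is finite at each $E<0$ and contains bound states only. The
matrix elements for capture from the continuum have disappeared. By
contrast, the golden-rule flux contains $k_BT\int B\,dq/\Delta^2$ and
diverges as $s^{-2}$. It thus overestimates $C$ by an unbounded
factor, even in a perfect well.

One half of Eq.~\ref{limit} follows from the ceiling. Let $E<0$ not
be a band edge. Once $\hbar sq_D<|E|$, only finitely many bands enter
$Q(E)$. For small $s$, $q-q_\parallel$ increases with $q$ with a
slope above $1/2$, so the singularity $1/q_z$ is uniformly
integrable. Hence $Q(E)\to Q_0(E)$, and Fatou's lemma in
Eq.~\ref{ceiling} gives $\limsup C\le C_*$.

For the other half we may discard the elastic terms, which only raise
$C$. Take a sequence $s\to0$ and trial functions $v^s$ for which
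$\mathcal D[v^s]$ tends to $\liminf C$. Averaging over directions and
truncating both lower $\mathcal D$, so we may assume that $v^s$ is
isotropic and that $0\le v^s\le1$. Along a subsequence, each
component $v^s_\nu(E)$ has a weak limit $v_\nu(E)$. Since
$\beta\Delta\ge1-e^{-\beta\Delta}$,
\begin{equation}\label{form}
 \mathcal D\ge\lambda^2\sum_{\nu\nu'}\int dE\,dq\,e^{-\beta E}
 B_{\nu\nu'}(E,E-\Delta,q)\,(y^s_{\nu\nu'})^2,
\end{equation}
where $y^s_{\nu\nu'}=[v^s_\nu(E)-v^s_{\nu'}(E-\Delta)]/\Delta$. For
two bound bands, $B$ is continuous except at the band edges and at
$q=|k\pm k'|$. Up to a null set, the region where
$B_{\nu\nu'}(E,E,q)>0$ is therefore covered by countably many
rectangles in $(E,q)$ on which the weight in Eq.~\ref{form} converges
uniformly and stays above a positive constant. On each of them
$y^s_{\nu\nu'}$ is bounded in $L^2$. Along a further subsequence it
has a weak limit $y_{\nu\nu'}$, which we identify in three steps.

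First, $\Delta\,y^s_{\nu1}\to0$, so every $v_\nu$ equals the $1s$
function $v\equiv v_1$ wherever band $\nu$ exists. The ionization
terms contribute $\int p\,w^s(E)(v_1^s)^2dE$ to $\mathcal D$, and the
ionization rate $w^s(E)$ diverges for almost every $E>0$. Hence $v=0$
for $E>0$, while $v=1$ for $E<E_0$.

Second, $y^s_{\nu\nu'}+y^s_{\nu'\nu}$ is the sum of the difference
quotients of $v^s_\nu$ and of $v^s_{\nu'}$. Moving these quotients
onto a smooth test function shows that
\begin{equation}\label{ident}
 y_{\nu\nu'}+y_{\nu'\nu}=2v'(E)
\end{equation}
in the sense of distributions.

Third, the $1s$ band has no edge in $[E_0,0]$, so every energy of
this closed interval is interior to a rectangle for $\nu=\nu'=1$. By
Eq.~\ref{ident}, $v'$ is square integrable on a neighborhood of the
interval. Thus $v$ is continuous there, and $\int_{E_0}^0v'dE=-1$.

An $L^2$ norm cannot increase in a weak limit. We apply this to
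finitely many bands and disjoint rectangles in Eq.~\ref{form}, and
then exhaust them. Using the symmetry of $B$ and
$y_{\nu\nu'}^2+y_{\nu'\nu}^2\ge2v'^2$, we find
\[
 \liminf C\ge\lambda^2\int_{E_0}^0e^{-\beta E}Q_0\,v'^2\,dE\ge C_* ,
\]
the last step being the Cauchy-Schwarz inequality. This completes the
proof of Eq.~\ref{limit}.

These results bear on the other two conclusions of
Ref.~\cite{Szczytko2003}. The first is the density dependence of the
formation time $\tau=1/Cn$. Collisions of a pair with thermal free
carriers obey detailed balance and have rates proportional to $n$, as
long as screening is negligible. They turn Eq.~\ref{dirichlet} into
$C(n)=\min_v(\mathcal D_0[v]+n\mathcal D_1[v])$. A minimum of such
linear functions is non-negative, non-decreasing and concave. Hence
\begin{equation}\label{density}
 1\le\frac{d\ln(1/\tau)}{d\ln n}\le2,\qquad
 \frac1\tau\ge C(0)\,n+C_3n^2,
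\end{equation}
with $C_3=\min_v\mathcal D_1[v]$. The law $1/\tau\propto n$ is thus
the low-density limit, where the ceiling applies. A coefficient
measured above the ceiling at a common temperature requires an
inelastic channel other than phonons. Static disorder cannot account
for it.

The second conclusion is the absence of equilibrium. Every photon of
the exciton line comes from a pair that has reached $E\le E_0$, so
the stationary emission rate is at most $Cn^2$. In Saha equilibrium
it would be $n^2/K\tau_{\text D}$, where $\tau_{\text D}$ is the
decay time of thermalized excitons. The line therefore has at most
the fraction $CK\tau_{\text D}$ of its equilibrium intensity. This
statement needs no assumption on the distribution of the excitons.

We finally estimate these limits for the 8~nm well of
Ref.~\cite{Szczytko2003}. We take a $1s$ orbital $e^{-r/a_X}$, and
put $I_c=\int\chi_c^4dz$, $J_c=\int(\partial_z\chi_c^2)^2dz$,
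$x_e=(m_hka_X/M)^2$ and $x_h=(m_eka_X/M)^2$. The angular averages in
Eq.~\ref{Q0} are then elementary, and the triangle inequality bounds
the $1s$ term by
\begin{align}\label{Q1s}
 Q_0^{1s}&\le\frac{M}{2\rho\hbar}
 \Big(|D_e|\sqrt{A_e}+|D_h|\sqrt{A_h}\Big)^2,\\
 A_c&=\frac{J_c(8+8x_c+3x_c^2)+4k^2I_c(4+x_c)}{8(1+x_c)^{5/2}} .
 \nonumber
\end{align}
We use the parameters of Ref.~\cite{Berney2009}: $m_e=0.08m_0$,
$m_h=0.17m_0$, $|D_e|=7$~eV, $|D_h|=3.5$~eV, $\rho=5.32$~g/cm$^3$,
$a_X=11$~nm and $E_b=6.5$~meV. For the envelopes we assume barriers
of 36 and 21~meV, with masses $0.066m_0$ and $0.35m_0$ along $z$.
These reproduce the 30~meV between the observed band edge and the
GaAs gap. They give $I_e=0.067$ and $I_h=0.107$~nm$^{-1}$, and
$J_e=2.3\times10^{-3}$ and $J_h=7.8\times10^{-3}$~nm$^{-3}$. The
right side of Eq.~\ref{Q1s} then falls from 13.5~meV/ns at the bottom
of the band to 9.4~meV/ns at $E=0$.

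With $Q_m=13.5$~meV/ns, $E_0=-6$~meV and the strictly two-dimensional
value $E_2=-2$~meV, which overestimates the binding,
Eq.~\ref{simple} gives ceilings of about 16, 3.5, 1.4 and
0.8~cm$^2$/s at 10, 15, 20 and 25~K. At 10~K and
$\tau_{\text D}=500$~ps, the stationary exciton line of a dilute
plasma is then below about 4\% of its Saha value, for any disorder.
At 25~K and $3\times10^8$~cm$^{-2}$, phonons and disorder need at
least about 4~ns to form excitons. The reported time of 1~ns at this
density corresponds to 3~cm$^2$/s, which fits under the ceiling only
below about 16~K.

These figures are estimates, since they replace $Q$ by $Q_0$ and omit
the piezoelectric coupling. The comparison with the experiment has a
further limitation, because the carriers were still cooling. For a
plasma at $T_c$ and a lattice at $T$, Eqs.~\ref{weight} and \ref{def}
show that $C$ is multiplied by
$(T/T_c)^2\langle e^{(\beta-\beta_c)E}\rangle$, where the average is
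over the energies at which the successful pairs leave the plasma. The
floor therefore carries over to hot carriers with the factor
$(T/T_c)^2$, but we have proved the ceiling only for $T_c=T$. We do
not claim to have computed the fitted value of $\gamma$. A direct
test would be a measurement at low density near 25~K, where the
carriers take the temperature of the lattice \cite{Szczytko2003}.

In summary, we have replaced the golden-rule coefficient of exciton
formation and its fitted prefactor by the coefficient of the complete
pair kinetics. In a dilute plasma at the lattice temperature it is
limited by the rate at which bound pairs give energy to phonons,
whatever the disorder. For quasi-elastic phonons it equals the closed
expression of Eq.~\ref{limit}, which includes the whole Rydberg
series and, for a single deep band, reduces to
$2\pi\hbar^2Q/\mu_X(k_BT)^2$. With carrier collisions included, the
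formation rate grows with a power of the density between one and two.

\end{document}
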